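# Ample bundles with arbitrary second Chern class on Hirzebruch and del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. Except in Theorem D, $(S,A)$ is one of the following:

- $\mathbb P^2$, with $A=\mathcal O(1)$;
- $\mathbb F_e$, with fibre $F$, section $H$ satisfying $H^2=-e$, and $A=H+(e+1)F$;
- a del Pezzo surface of degree $d\le7$, with $A=-K$.

These are all the Hirzebruch and del Pezzo surfaces. Put $g(L)=1+\frac12L(L+K)$. On $\mathbb F_e$, let $(a,b)=aH+(ae+b)F$ denote the class of degree $a$ on $F$ and $b$ on $H$. Then
$$(a,b)(a',b')=aa'e+ab'+a'b,\qquad g(a,b)=(a-1)\left(\tfrac{ae}2+b-1\right).$$

### Previous results

An ample bundle of rank at least 2 on a surface satisfies $0<c_2<c_1^2$ (Kleiman [K]).

Ishihara [I] listed the ample rank-2 bundles with $c_2\le e+6$ on $\mathbb F_e$, with $c_2\le6$ or $c_2\le c_1+2$ on $\mathbb P^2$, and with $c_2\le d+2$ on del Pezzo surfaces. The last list leaves open the case $c_1=-2K$, $d\ge2$. Fujita [F] had treated $c_1=-2K$ for $d=1$. Le Potier [LP] studied ample stable rank-2 bundles on $\mathbb P^2$.

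The strongest later results I know are due to Huizenga and Kopper [HK]. They concern stable bundles of rank $r\ge2$ with $c_1=L$ on $\mathbb P^2$ and $\mathbb F_e$. Their slope conditions can be written as
$$L-rA\quad\text{and}\quad K+L-(r-1)A\quad\text{are nef.}\tag{$*$}$$
They prove:

- Every ample stable bundle other than $T_{\mathbb P^2}$ satisfies $(*)$.
- Under $(*)$, the general stable bundle is ample if it is globally generated. By [CH], it is globally generated when $\chi\ge r+2$.
- Under $(*)$, the general bundle becomes ample once the Chern character is multiplied by a sufficiently large integer.

For a given Chern character, this leaves open the range without global generation, which is asymptotically half of Kleiman's interval. I had no access to the literature, so references and comparisons are from memory.

### New results

The main theorem determines the Chern classes of **all** ample rank-2 bundles on these surfaces, with no bound on $c_2$. For $M$ ample, set
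$$\tau(M)=\begin{cases}M^2-1&\text{if }g(M)\ge1,\\ 1&\text{if }(S,M)=(\mathbb P^2,\mathcal O(2)),\\ 0&\text{otherwise.}\end{cases}$$

**Theorem A.** *If an ample rank-2 bundle on $S$ has $(c_1,c_2)=(L,c)$, then $L-2A$ is nef and $c<L^2$. Conversely, let $(L,c)$ satisfy these two conditions.*

1. *If $4c\le L^2$, such a bundle exists if and only if $c=M(L-M)+z$ for some ample $M$ with $A(L-2M)\ge0$ and some integer $0\le z\le\tau(M)$.*
2. *If $4c>L^2$, such a bundle exists except in exactly the following cases:*
   - *(a) $S=\mathbb P^2$, and either $L=2A$, or $L=3A$ and $c\ne3$;*
   - *(b) $S=\mathbb F_e$, and $L$ has degree 2 on the fibres of a ruling;*
   - *(c) $d=1$, and $(L,c)$ is $(2A,2)$, $(3A,3)$, $(3A+\ell,4)$ or $(3A+\ell+\ell',5)$, where $\ell,\ell'$ are disjoint $(-1)$-curves.*

The next theorem extends Ishihara's explicit lists on every $\mathbb F_e$ and for every $d\le7$, and treats his open case. As in [I], bundles are listed by exact sequences.

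**Theorem B.** *Let $E$ be ample of rank 2.*

**(1)** *Let $S=\mathbb F_e$ and $c_2\le\max(8,4e+4)$. Up to exchanging the rulings of $\mathbb F_0$, $E$ is one of:*

- *(i) $\mathcal O(1,s)\oplus\mathcal O(1,s')$ with $s,s'\ge1$;*
- *(ii) $\mathcal O(2,1)^{\oplus2}$ with $e\ge1$, or $\mathcal O(2,2)^{\oplus2}$ with $e=0$;*
- *(iii) an extension $0\to\mathcal O(a-1,b-s)\to E\to\mathcal O(1,s)\to0$ with $a\ge3$, $b\ge2$, $b+e\ge3$, $s\ge1$. Here $c_2=(a-1)e+(a-2)s+b$.*

*For every triple $(a,b,s)$ in (iii) within the bound, the general extension is ample. If $s<(a-1)e+b$, an extension is ample exactly when its restriction to $H$ is ample.*

**(2)** *Let $d\le7$ and $c_1=-2K$, and let $\rho:S\to\mathbb P^2$ be a blow-down. Then $E=\rho^*W\otimes A$, with $W$ slope-semistable, $c_1(W)=0$ and $c_2(W)=c_2-d$. The values that occur are exactly $d\le c_2\le4d-1$, excluding $(d,c_2)=(1,2)$. For each of them, the general $W$ gives an ample bundle.*

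**(3)** *Let $d\le7$, $c_1=2A+D$ with $D\ne0$, and $c_2\le d+3$. Then $D$ is nef and $E$ has one of the following types, all of which occur:*

- *(i) $A\oplus(A+D)$ with $AD\le3$;*
- *(ii) $(2A)^{\oplus2}$ with $d=1$;*
- *(iii) $0\to A+D\to E\to I_x\otimes A\to0$ with $d\ge2$, $AD=2$;*
- *(iv) $0\to A\to E\to I_x\otimes(A+D)\to0$ with $AD=2$, $D^2=0$;*
- *(v) $0\to A\to E\to I_Z\otimes 2A\to0$ with $d=1$, $\deg Z=2$.*

The method also works in higher rank, where it closes the range left open by [HK].

**Theorem C.** *Let $r\ge2$.*

1. *If $E$ is ample of rank $r$ with $c_1=L$, then $L-rA$ is nef and $c_2\ge(r-1)AL-\binom r2A^2$. This bound is attained for every such $L$.*
2. *If $A$ is very ample and $(*)$ holds, then every $c$ with $g(L)+r-1\le c\le L^2-1$ is $c_2$ of an ample rank-$r$ bundle with $c_1=L$.*
3. *Let $S=\mathbb P^2$ or $\mathbb F_e$, with any polarization. Suppose stable bundles with invariants $(r,L,c)$ exist, and these are not the invariants of $T_{\mathbb P^2}$. Then the general one is ample if and only if $(*)$ holds and $c<L^2$.*

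The key new tool is Theorem D in §3. The results of [HK] and [CH] are used only in C(3).

## 2. Preliminaries

We use these standard facts.

**(S1)** The cone of curves is generated by smooth rational curves $\ell$ with $A\ell=1$. Hence $M$ is ample if and only if $M-A$ is nef, and $c_1(E)-rA$ is nef for $E$ ample of rank $r$. The *negative curves*, those of negative self-intersection, are finitely many and are among these $\ell$.

**(S2)** Nef line bundles have $h^0>0$ and $h^1=0$. They are base point free, except for $A$ when $d=1$. The bundle $A$ is very ample unless $d\le2$.

**(S3)** We have $KA<0$. For a negative curve $\ell$, the class $K+\ell$ is not pseudo-effective: it is negative on $F$ for $\mathbb F_e$, and on the nef class $A+\ell$ for $d\le7$.

**(S4)** Let $d\le7$, and let $h,e_1,\dots,e_{9-d}$ be the basis given by a blow-down to $\mathbb P^2$. Call $mh-\sum m_ie_i$ *standard* if $m_1\ge m_2\ge\dots\ge0$ and $m\ge m_1+m_2+m_3$, where missing $m_i$ are zero. Such a class equals
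$$(m-m_1-m_2-m_3)h+\sum_j(m_j-m_{j+1})G_j,$$
where $G_1=h-e_1$, $G_2=2h-e_1-e_2$, and $G_j=3h-e_1-\dots-e_j$ for $j\ge3$. So it is nef. Conversely, a nef class $D$ is standard for a blow-down minimizing $Dh$, since otherwise a quadratic transformation lowers $Dh$.

In particular, a nef class with $AD=1$ is $G_8=A$, with $d=1$. A nef class with $AD=2$ is $G_1$, $G_7$ or $2G_8$ in a suitable basis.

Let $p:\mathbb P(E)\to S$ be the bundle of rank-one quotients, with tautological class $\xi$.

**Lemma 1.** *Suppose $\xi$ is positive on every curve, and on every subvariety $Y$ some positive multiple of $\xi|_Y$ has a nonzero section. Then $\xi$ is ample.*

*Proof.* If $\dim Y>0$, the section vanishes somewhere, because $\xi|_Y$ is not torsion. Induction on dimension gives $\xi^{\dim Y}Y>0$. Apply Nakai's criterion. ∎

A saturated line subsheaf $N$ of a rank-2 bundle gives
$$0\to N\to E\to I_Z\otimes M\to0,\qquad c_1=M+N,\quad c_2=MN+\deg Z,\tag{1}$$
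with $Z$ finite. Let $\nu:\tilde\Gamma\to S$ be the normalization of a curve, and write $I_Z\mathcal O_{\tilde\Gamma}=\mathcal O(-R)$. Then we have an exact sequence
$$0\to\nu^*N(R)\to\nu^*E\to\nu^*M(-R)\to0.\tag{2}$$

**Lemma 2** (cf. [I, 1.8]). *If $E$ in (1) is ample, then $M$ is ample and $\deg Z\le\tau(M)$.*

*Proof.* The class $\xi-p^*N$ is effective, so $0<\xi^2(\xi-p^*N)=M^2-\deg Z$. By (2), $M\Gamma>\deg R\ge0$ for every curve $\Gamma$. So $M$ is ample, and only the case $g(M)=0$ remains.

In that case, either $S$ is covered by smooth curves of $M$-degree 1, which must all miss $Z$, or $M=\mathcal O_{\mathbb P^2}(2)$. In the second case no line meets $Z$ in length at least 2, so $\deg Z\le1$. ∎

**Lemma 3.** *Let $M$ be ample, and let $\pi$ be the blow-up of $z\le\tau(M)$ general points, with total exceptional divisor $\mathcal E$. Then $\pi^*M-\mathcal E$ is ample.*

On $\mathbb P^2$ this is a theorem of Küchle and of Xu.

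*Proof.* The cases $z=0$ and $g(M)=0$ are clear. Otherwise take a smooth $C\in|M|$ and very general points $x_1,\dots,x_z\in C$. The strict transform of $C$ represents $\pi^*M-\mathcal E$, has positive square, and meets each exceptional curve.

A curve disjoint from it would give a curve $\Gamma\subset S$ with $\mathcal O_C(\Gamma)\cong\mathcal O_C(\sum m_ix_i)$, the $m_i$ not all zero. Since $g(C)\ge1$ and $\operatorname{Pic}S$ is countable, very general points satisfy no such relation. Nakai's criterion and openness of ampleness finish the proof. ∎

The next lemma develops the argument of [I, 2.10].

**Lemma 4.** *Let $M$ be ample, $N$ big, $M+N-2A$ nef, and $0\le z\le\tau(M)$. Assume:*

- *(a) $z=0$ or $z>h^0(K+M-N)$;*
- *(b) $h^0(K+M-N+\ell)=0$ for every negative curve $\ell$ with $N\ell\le0$.*

*Let $Z$ consist of $z$ general points. A locally free extension (1) is ample if and only if it is ample on the curves in (b). The general extension is locally free and ample.*

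*Proof.* Suppose $E$ is locally free and ample on the curves in (b). Any other curve $\Gamma$ has $N\Gamma>0$, because $N$ is big. So $E|_\Gamma$ is ample by (2) and Lemma 3. Thus $\xi$ is ample on every subvariety that does not dominate $S$.

By Lemma 3, $\xi$ is also ample on $\Sigma=\mathbb P(I_Z\otimes M)=\mathrm{Bl}_ZS$, which lies in $|\xi-p^*N|$. On any remaining subvariety, a multiple of $\xi=\Sigma+p^*N$ has a nonzero section. So $E$ is ample by Lemma 1.

By the Serre construction, a locally free extension exists if and only if $Z$ has the Cayley–Bacharach property: every section of $K+M-N$ vanishing at all but one point of $Z$ vanishes on $Z$. This holds by (a).

Let $\ell$ be as in (b). We may assume that it misses $Z$. By (b) and Serre duality, $H^1(S,N-M)\to H^1(\ell,N-M)$ is surjective. Hence so is
$$\operatorname{Ext}^1(I_Z\otimes M,N)\to\operatorname{Ext}^1(M|_\ell,N|_\ell).$$
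Put $n=N\ell\le0$ and $m=M\ell$, so that $m+n\ge2$. Two coprime binary forms give an ample extension on $\ell$:
$$0\to\mathcal O(n)\to\mathcal O(1)\oplus\mathcal O(m+n-1)\to\mathcal O(m)\to0.$$
So each of the finitely many required conditions on the extension class is open and nonempty. ∎

## 3. Ample bundles up to Kleiman's bound

We use the classical Lazarsfeld–Mukai bundle of a linear system on a curve. The new point is that failure of ampleness forces a relation in the Jacobian, and such relations hold only in codimension at least $r$.

**Theorem D.** *Let $S$ be any smooth projective surface with $H^1(\mathcal O_S)=0$. Let $L$ be ample, let $C\in|L|$ be smooth of genus $g$, and let $r\ge2$. Assume:*

- *(i) any $r$ distinct points of $C$ impose independent conditions on $H^0(K_C)$;*
- *(ii) $L\Gamma>(r-1)\operatorname{mult}_x\Gamma$ for all $x\in C$ and all integral curves $\Gamma\ne C$.*

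*Then for every $c$ with $g+r-1\le c<L^2$ there is an ample rank-$r$ bundle $E$ with $(c_1,c_2)=(L,c)$ and an exact sequence*
$$0\to\mathcal O_S^{\oplus r}\to E\to\eta\to0,\tag{3}$$
*where $\eta$ is a very general line bundle of degree $L^2-c$ on $C$.*

*Proof.* View an effective divisor $Z$ on $C$ as a subscheme of $S$. Call it *bad* if
$$I_Z\mathcal O_{\tilde\Gamma}=I_C\mathcal O_{\tilde\Gamma}$$
on the normalization of some integral curve $\Gamma\ne C$.

**Step 1. The bad divisors in the symmetric product $C^{(c)}$ lie in countably many subvarieties of dimension at most $c-r$.**

Let $Z$ be bad with respect to $\Gamma$. Write $\Gamma|_C=\sum_{i=1}^km_ix_i$, with distinct $x_i$ and $m_i>0$. Each $x_i$ occurs in $Z$, with some multiplicity $n_i\ge1$. Put $n=\sum n_i$, so $n\ge k$.

Since $I_{Z,x_i}\supset\mathfrak m_{x_i}^{n_i}$, comparing colengths on $\tilde\Gamma$ gives
$$L\Gamma\le\sum n_i\operatorname{mult}_{x_i}\Gamma.$$
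By (ii), $n\ge r$.

There are countably many choices of $k$, $(m_i)$, $(n_i)$ and $\mathcal O_S(\Gamma)$. Fix one. Then $(x_1,\dots,x_k)$ lies in a fixed fibre of
$$C^k\setminus\{\text{diagonals}\}\to\operatorname{Pic}C,\qquad(x_i)\mapsto\mathcal O_C\Big(\sum m_ix_i\Big).$$
The codifferential of this map is $\omega\mapsto(m_i\omega(x_i))_i$. By (i), its rank is at least $\min(k,r)$ at every point. So every fibre has dimension at most $\max(0,k-r)\le n-r$. The rest of $Z$ depends on $c-n$ parameters, which gives at most $c-r$ in total.

**Step 2. Choice of a linear system.**

Take $\Lambda\in\operatorname{Pic}^cC$ very general. Since $c\ge g+1$, it is base point free and $|\Lambda|=\mathbb P^{c-g}$. Each subvariety from Step 1 meets this very general fibre of the Abel map in dimension at most $c-g-r$.

Since $c-g\ge r-1$, we can choose a very general $\mathbb P^{r-1}\subset|\Lambda|$, and it misses all these subvarieties. We obtain an $r$-dimensional base point free space $U\subset H^0(\Lambda)$ with no bad member.

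Define $E$ by
$$0\to E^\vee\to U\otimes\mathcal O_S\to\Lambda\to0.$$
It is locally free with Chern classes $(L,c)$. Dualizing gives (3), with $\mathcal O_S^{\oplus r}=U^\vee\otimes\mathcal O_S$ and $\eta=L|_C\otimes\Lambda^{-1}$.

**Step 3. $E|_C$ is ample.**

Let $\mathcal K=\ker(U\otimes\mathcal O_C\to\Lambda)$. There is an exact sequence
$$0\to\mathcal K^\vee\to E|_C\to\eta\to0.$$
The variety $\mathbb P(\mathcal K^\vee)=\{(x,[u]):u(x)=0\}$ is finite over $|U|=\mathbb P^{r-1}$, and its tautological bundle is the pull-back of $\mathcal O(1)$. So $\mathcal K^\vee$ is ample. Also $\deg\eta>0$. Hence $E|_C$ is ample.

**Step 4. $E$ is ample.**

By (3), $E$ is globally generated away from $C$. By Step 3 and Lemma 1, it suffices to show that $\xi$ is positive on every curve.

Suppose not. Then there are a smooth projective curve $T$, a map $f:T\to S$ onto a curve $\Gamma\ne C$, and a line bundle quotient $f^*E\to\mathcal Q$ of degree at most 0. The composite $U^\vee\otimes\mathcal O_T\to\mathcal Q$ is nonzero. So $\mathcal Q\cong\mathcal O_T$, and the composite is given by some $0\ne u\in U$. Dually, the constant section $u$ lies in the image of $f^*E^\vee\to U\otimes\mathcal O_T$.

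Let $Z=\operatorname{div}(u)$. At $x\in C$, take a local equation $y$ of $C$, trivialize $\Lambda$, and lift the evaluation map to $\psi:U\otimes\mathcal O_{S,x}\to\mathcal O_{S,x}$. Then
$$\psi(E_x^\vee)\subset(y),\qquad I_{Z,x}=(y,\psi(u)).$$
Hence $f^*y$ divides $f^*\psi(u)$ at every point over $x$. So $I_Z\mathcal O_T=I_C\mathcal O_T$. As $T\to\tilde\Gamma$ is finite and surjective, the same equality holds on $\tilde\Gamma$. Thus $Z$ is bad, contrary to Step 2. ∎

## 4. Proof of Theorem C

**(1)** The bundle $V=E(-A)$ is globally generated on each curve $\ell$ of (S1). If $Q$ is a torsion-free quotient of $V$ of rank $k$, then $\bigwedge^kV\to\det Q$ is surjective off a finite set. So $\det Q\cdot\ell\ge0$, and $\det Q$ is nef.

Miyaoka's theorem [M, Theorem 6.1] says that $c_2(V)\ge0$ whenever $c_1(V)$ is nef and all torsion-free quotients of $V$ have nonnegative degree on all nef classes. This is the stated bound. It is attained by $A^{\oplus(r-1)}\oplus(L-(r-1)A)$.

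**(2)** Take a smooth $C\in|L|$. By $(*)$ and (S2), $K+L$ is $(r-1)A$ plus a base point free class. So it separates any $r$ distinct points, which gives D(i). Also $L\Gamma\ge rA\Gamma\ge r\operatorname{mult}_x\Gamma$, which gives D(ii).

**(3)** Necessity follows from [K] and [HK]. Sufficiency for $\chi\ge r+2$ is the result of [HK] and [CH] quoted in §1. So assume $(*)$, $c<L^2$ and $\chi\le r+1$. Put $g=g(L)$, and on $\mathbb P^2$ let $F$ denote a line.

Riemann–Roch gives $\chi=r+g-1-KL-c$. Since $-K-F$ is effective and nonzero,
$$c\ge g-2-KL\ge g-1+LF\ge g+r-1.$$
So Theorem D gives an ample $E$ as in (3).

The line bundle $\eta(K+F)$ is general of degree $2g-2-c+LF\le g-1$, so it has no sections. Hence $H^0(E(K+F))=0$. Since $E$ is generically generated by sections, $\operatorname{Hom}(E,E(K+F))=0$. By duality $\operatorname{Ext}^2(E,E(-F))=0$, which means that $E$ is *prioritary*.

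The stack of prioritary sheaves with fixed rank and Chern classes is irreducible, by [HL] for $\mathbb P^2$ and [W] for $\mathbb F_e$. It contains the stable bundles, since $K+F$ has negative degree. The stable bundles and the ample bundles thus form two nonempty open substacks, so the general stable bundle is ample. ∎

## 5. Proof of Theorem A

The two necessary conditions are (S1) and Kleiman's inequality. Write $L=2A+D$ with $D$ nef, and put $g=g(L)$.

### 5.1. The case $4c\le L^2$

Let $E$ be ample. Riemann–Roch gives $\chi(E,E)=4+L^2-4c\ge4$. An $A$-slope-stable bundle has $\chi(E,E)\le1$, because it is simple and $KA<0$. So $E$ has a sequence (1) with $A(N-M)\ge0$. Lemma 2 now proves necessity.

Conversely, given $M$ and $z$, put $N=L-M$ and $\delta=N-M$. Then
$$\delta^2=L^2-4c+4z\ge0,\qquad A\delta\ge0.$$
So $\delta$ is pseudo-effective and $N=M+\delta$ is big. By (S3), neither $K-\delta$ nor $K-\delta+\ell$ is effective. Lemma 4 applies.

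From now on $4c>L^2$.

### 5.2. The exceptions do not occur

In case (a), $E$ is uniform. By Van de Ven's theorem (see [I, 4.1]) it is $\mathcal O(1)^{\oplus2}$, $\mathcal O(1)\oplus\mathcal O(2)$ or $T_{\mathbb P^2}$. Only the last has $4c>L^2$, and it realizes $(3A,3)$.

In case (b), $E(-A)$ is trivial on all fibres. So it is pulled back from $\mathbb P^1$, and $4c=L^2$.

In case (c), $D$ is $0$, $A$, $A+\ell$ or $A+\ell+\ell'$. Thus $D^2=AD$ and $c=2+AD$. Riemann–Roch gives $\chi(E^\vee\otimes A)=1$. By Serre duality, there is a nonzero map $E\to A$ or a nonzero map $2A\to E$.

Accordingly there is a sequence (1) in which $A-M$ or $D-M$ is effective. By Lemma 2, $P=M-A$ is nef, hence effective. Now $-P$ or $(D-A)-P$ is effective, and $D-A$ is $-A$, $0$, $\ell$ or $\ell+\ell'$. This forces $P=0$. Then $\deg Z\le\tau(A)=0$, so $c=A(A+D)=1+AD$, a contradiction.

It remains to prove existence. We may assume $\deg L\ge4$ on $\mathbb P^2$. On $\mathbb F_e$ we have $L=(a,b)$ with $a\ge3$, $b\ge2$ and $b+e\ge3$. In all cases $(*)$ holds with $r=2$.

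### 5.3. Existence for $g<c<L^2$

If $A$ is very ample, use Theorem C(2). For $d\le2$ we check the hypotheses of Theorem D.

*Condition (ii).* Unless $d=1$ and $\Gamma\in|A|$, some member of $|A|$ through $x$ does not contain $\Gamma$. Then $\operatorname{mult}_x\Gamma\le A\Gamma<L\Gamma$. In the remaining case, $\operatorname{mult}_x\Gamma\le2$ and $L\Gamma=2+AD$, which suffices if $D\ne0$. If $D=0$, choose $C$ to avoid the finitely many singular points of members of $|A|$.

*Condition (i).* Suppose $L^2\ge10$. By Reider's theorem [R], $K+L$ is very ample unless some nonzero effective $B$ has $LB\le1$, or has $LB=2$ and $B^2=0$. Both are impossible, since $LB\ge2AB$ and $B^2\equiv AB\pmod2$.

As $L^2=4d+4AD+D^2$, three cases remain.

- **$d=2$, $L=2A$.** Take for $C$ the ramification curve of the map given by $|A|$. It is a smooth plane quartic, so (i) holds.
- **$d=1$, $L=3A$.** Take the ramification curve of the map given by $|2A|$. It is a canonical curve of genus 4, so (i) holds.
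- **$d=1$, $L=2A$.** Here $g=2$ and $c=3$, and existence is due to Fujita [F, 2.8]. Our proof also covers it. The rank estimate in Step 1 fails only when $k=2$ and $x_1+x_2\in|K_C|$. Divisors of degree 3 containing such a pair map to a curve in $\operatorname{Pic}^3C$, so they miss a general $|\Lambda|$.

### 5.4. Existence for $L^2/4<c\le g$

If $d=1$ and $L=2A$, the only such value is the exception $c=2$. Otherwise $-KL>2$, so $g<L^2/2$. For any decomposition $L=M+N$, it follows that
$$ML\ge NL\quad\Longrightarrow\quad z:=c-MN<M^2.\tag{4}$$
In each case we choose $M,N$ to which Lemma 4 applies.

**The plane.** For $L=\mathcal O(m)$ with $m\geq4$, the range is empty unless $m\ge6$. Take $M=\mathcal O(\lceil m/2\rceil)$ and $N=\mathcal O(\lfloor m/2\rfloor)$. Then $g(M)\ge1$, $z>0$ and $h^0(K+M-N)=0$, and (4) applies.

**$\mathbb F_e$ with $a=2\alpha$.** Take $M=(\alpha,\lceil b/2\rceil)$ and $N=(\alpha,\lfloor b/2\rfloor)$. Both are ample, and the same statements hold.

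**$\mathbb F_e$ with $a=2\alpha+1$.** Put $c_0=\alpha(\alpha+1)e+\alpha b$, so $c_0\le L^2/4<c$. Set
$$s=\min(c-c_0,\ e+b-1),\qquad M=(\alpha,s),\qquad N=(\alpha+1,b-s).$$
Then $M$ is ample and $z=c-c_0-s\ge0$. The class $N$ is big because $(\alpha+1)e+b-s>0$. Both $K+M-N$ and $K+M-N+H$ are negative on $F$, so conditions (a) and (b) of Lemma 4 hold.

If $z>0$, then $s=e+b-1\ge2$ and
$$z\le g-c_0-s=\alpha^2e+\alpha(b-2)-s.$$
This forces $\alpha\ge2$, so $g(M)\ge1$. It also gives $z<\alpha^2e+2\alpha s=M^2$. Thus $z\le\tau(M)$.

**Del Pezzo surfaces with $d\le7$.**

*Claim.* We can write $D=P+Q$ with $P,Q$ nef, so that $\delta=Q-P$ has $\delta^2\ge-4$ and one of the following holds:

- (α) neither $K+\delta$ nor $K-\delta$ is effective;
- (β) $\delta=3h-\sum_{i\in I}e_i$ for some set $I$. In this case $h^0(K+\delta)=1$ and $h^0(K-\delta)=0$.

*Proof of the claim.* Write $D=mh-\sum m_ie_i$ in standard form. Let $I=\{i:m_i\text{ is odd}\}$ and $u=|I\cap\{1,2,3\}|$. If $m\equiv u\pmod2$, put $t=u$. Otherwise put $t=u+1$ for $u\le2$, and $t=2$ for $u=3$. Set
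$$\delta=th-\sum_{i\in I}e_i,\qquad P=\frac{D-\delta}2,\qquad Q=\frac{D+\delta}2.$$
By parity, $|t-u|\le m-m_1-m_2-m_3$. So $P$ and $Q$ are integral and standard. If $t\le2$, then $(K\pm\delta)h<0$ and (α) holds. If $t=3$, then (β) holds.

We have $\delta^2\ge t^2-u-5$. So $\delta^2\ge-4$ unless $t=u\le1$ and $\{4,\dots,8\}\subset I$. In that situation let $j\in\{2,3\}$ be the largest index not in $I$. Then $m_j$ is even and $m_{j+1}$ is odd, so $P-G_j$ is nef by (S4).

- If $u=0$, then $j=3$ and $G_3-h$ is nef. Replace $(P,Q)$ by $(P-h,Q+h)$. The new $\delta$ is $2h-e_4-\dots-e_8$.
- If $u=1$, then $G_j-(h-e_j)=G_{j-1}$ is nef. Move $h-e_j$ from $P$ to $Q$. The new $\delta$ is $3h-2e_j-\sum_{i\in I}e_i$, with $|I|=6$.

In both cases the new $\delta$ is the class of a $(-1)$-curve, and (α) holds by (S3). This proves the claim.

Take $\{M,N\}=\{A+P,A+Q\}$, labelled so that $ML\ge NL$. Both classes are ample of genus at least 1. We have
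$$z=c-\frac{L^2}4+\frac{\delta^2}4>\frac{\delta^2}4\ge-1.$$
Together with (4), this gives $0\le z\le\tau(M)$. So Lemma 4 applies, unless (β) holds and $z=1$.

In that case take instead $M=A+P$ and $N=A+Q$. Now $h^0(K+M-N)=0$, so Lemma 4 applies unless $M^2=1$. But $M^2=1$ means $d=1$ and $P=0$. Then
$$D=\delta=A+\sum_{i\notin I}e_i,\qquad D^2<4z=4,\qquad c=2+AD.$$
These are exactly the last three exceptions in (c). ∎

## 6. Proof of Theorem B

**(1)** Let $c_1=L=(a,b)$. If $L$ has degree 2 on the fibres of a ruling, then $E(-A)$ is pulled back from $\mathbb P^1$. This gives (i).

Otherwise, suppose $L$ has degree 3 on the fibres of a ruling $f$, say $a=3$. Then $E$ restricts to $\mathcal O(2)\oplus\mathcal O(1)$ on every fibre. So $f^*f_*(E(-2H))$ is a line subbundle of $E(-2H)$, which gives (iii).

In the remaining case $a\ge4$, and $b\ge4$ if $e=0$. Hence $L^2\ge4\max(8,4e+4)\ge4c_2$. By §5.1 there is a sequence (1) with $\delta=N-M$ pseudo-effective. If $g(M)=0$, then $Z=\emptyset$ and we get (iii). If $g(M)\ge1$, then
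$$c_2=M^2+M\delta+\deg Z\ge M^2\ge\max(8,4e+4).$$
Equality must hold throughout. So $\delta=0$ and $Z=\emptyset$, the sequence splits, and we get (ii).

For the converse, if $s<(a-1)e+b$, then $N=(a-1,b-s)$ is big and $(K+M-N+H)F<0$. Lemma 4 gives both assertions.

If $s\ge(a-1)e+b$, then $c_2\ge(a-1)((a-1)e+b)$. The bound on $c_2$ forces $a=3$, and then $L^2/4<c_2<L^2$. Theorem A gives an ample bundle with these Chern classes. As shown above it has the form (iii), and $s$ is determined by $c_2$. By openness, the general extension is ample.

**(2)** The bundle $E(-A)$ is trivial on every $(-1)$-curve. So it descends to a bundle $W$ on $\mathbb P^2$. This $W$ is trivial on the line through two of the blown-up points, and hence is slope-semistable. Theorem A gives the values of $c_2$. Slope-semistable bundles with given invariants form an irreducible stack by [HL], so the general $W$ gives an ample bundle.

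**(3)** Put $V=E(-A)$. Then $c_2(V)=c_2-d-AD\le2$, so
$$\chi(V)=2+\tfrac12(D^2+AD)-c_2(V)>0.$$
Also $h^2(V)=h^0(E^\vee)=0$. So $V$ has a nonzero section. Saturating it gives (1) with $N=A+B$ and $M=A+P$, where $B$ is effective, $P$ is nef and $B+P=D$. With $z=\deg Z$,
$$AB+AP+BP+z=c_2-d\le3.$$

*Case $P=0$.* If $z=0$, the sequence splits by (S2), giving (i). Otherwise $d\ge2$ by Lemma 2. Then (S4) gives $AD=2$ and $z=1$, which is (iii).

*Case $B=0$.* If $z=0$, the sequence splits: $D$ is big or a conic class, so $H^1(-D)=0$. If $z=2$, then $AD=1$ and we get (v). If $z=1$, then (S4) leaves the following possibilities.

- $D=G_1$. This is (iv).
- $D=A$. The Cayley–Bacharach property fails, since $K+D=0$.
- $d=1$ and $D=A+\ell$. This is excluded by Theorem A(2)(c).
- $d=1$ and $D=2A$. Here $4c_2=c_1^2=16$, so §5.1 gives another sequence (1) whose quotient class $M'$ has $AM'\le2$. The choice $M'=A$ would force $c_2=3$. So $M'=2A$, and we get (ii).

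*Case $B,P\ne0$.* If $BP=0$, then $B^2=BD\ge0$, and the Hodge index theorem gives $B^2=P^2=0$. Then $AB$ and $AP$ are even and positive, which is impossible.

So $AB=AP=BP=1$ and $z=0$. Thus $d=1$, $P=A$, and $B$ is a $(-1)$-curve or a member of $|A|$. The sequence splits, because $h^1(K+B)=h^1(-B)=0$. Ampleness of $A+B$ excludes the $(-1)$-curve, leaving (ii).

Finally, types (i) and (ii) are ample, and types (iii)–(v) occur by Lemma 4. ∎
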